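\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\hslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sH}{\mathscr H}
\newcommand{\sX}{\mathscr X}
\newcommand{\sD}{\mathscr D}
\newcommand{\sB}{\mathscr B}
\newcommand{\sQ}{\mathscr Q}
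\newcommand{\mm}{\mathsf m}
\newcommand{\nn}{\mathsf n}
\newcommand{\qq}{\mathsf q}
\newcommand{\wig}{\rightharpoondown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Scattering amplitudes without confinement]{Semiclassical limit of scattering amplitudes in the Yukawa theory without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incoming and outgoing meson fields of the Yukawa (Nelson) model converge jointly, as $\h\to0$, to the wave operators of the Schr\"odinger--Klein--Gordon equation. This gives the leading order of both transition and scattering amplitudes. Transition amplitudes had been treated for confined nucleons, massive mesons and an ultraviolet cutoff. In three dimensions we remove any two of these three restrictions, with no smallness condition on the energy or the coupling. The main step is a propagation estimate near the light cone for unconfined nucleons coupled to a massless field. When all three restrictions are removed, we construct the asymptotic fields and the classical wave operators, but their correspondence remains open.
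\end{abstract}
\maketitle

\section{Introduction}

Bohr's correspondence principle predicts that many bosonic nucleons coupled to a quantized meson field behave like a solution of the classical Schr\"odinger--Klein--Gordon (S-KG) system. On bounded time intervals this is a theorem, with an ultraviolet cutoff \cite{AF14} and, for massive mesons, without one \cite{AF17,FLLM}. A scattering experiment, however, records the radiation at infinite times. To describe it one must let $t\to\pm\infty$ first and $\h\to0$ afterwards.

Given a prepared state $\Psi_\h$, the asymptotic creation operators produce final and initial states
\[
f_\h^\alpha=\prod_j a^{+,*}_\h(\alpha_j)\Psi_\h,\qquad i_\h^\beta=\prod_k a^{-,*}_\h(\beta_k)\Psi_\h .
\]
The overlaps $\la f^\alpha_\h,f^\beta_\h\ra$ and $\la i^\alpha_\h,i^\beta_\h\ra$ are called transition amplitudes, and the mixed overlaps $\la f^\alpha_\h,i^\beta_\h\ra$ scattering amplitudes.

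Ammari, Falconi and Olivieri \cite[Theorem 5.2, Corollary 5.7]{AFO} found the limits of the asymptotic Weyl operators and of the transition amplitudes. They assume a potential $V(x)\geq c\la x\ra^{1+\nu}$, a meson mass $m>0$ and an ultraviolet cutoff. In \cite[\S7, iv)]{AFO} they ask for the limits of transition and scattering amplitudes in the presence of infrared, ultraviolet or translation-invariance difficulties. Falconi and Fratini \cite{FF} have since treated the solvable van Hove model, in which the source does not move.

At fixed $\h$, asymptotic massive fields go back to H\o egh-Krohn \cite{HK}; see \cite{DG,Am} for asymptotic completeness with confinement. With a massless field and unconfined non-relativistic particles even existence is delicate, because a particle can travel along with the radiation. The constructions in \cite{FGS,GZ}, made for non-relativistic QED, restrict the energy so that the particles are slower than light.

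Our main results are Theorems \ref{thm:main} and \ref{thm:amp}. They give the limit of every product of incoming and outgoing Weyl operators, and the formula
\begin{equation}\label{eq:intro}
\lim_{\h\to0}\la f^\alpha_\h,i^\beta_\h\ra=\int\prod_j\la\alpha_j,\Lambda^+(u,z)\ra\prod_k\la\Lambda^-(u,z),\beta_k\ra\,d\mu(u,z),
\end{equation}
together with its analogues for equal signs. Here $\mu$ is the Wigner measure of $\Psi_\h$ and $\Lambda^\pm$ are the S-KG wave operators. The theorems contain the setting of \cite{AFO} in every dimension. For $d=3$ they cover:
\begin{enumerate}
\item[(a)] $m>0$, with or without ultraviolet cutoff, with no growth or decay condition on $V$;
\item[(b)] $m=0$, with or without ultraviolet cutoff, if $V\geq c(\log|x|)^{1+\nu}$ at infinity;
\item[(c)] $m=0$, with an ultraviolet cutoff and no infrared cutoff, if $V$ has a finite limit at infinity, for instance $V=0$.
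\end{enumerate}
We do not prove \eqref{eq:intro} for the model that is at once massless, unconfined and free of ultraviolet cutoff. For that model we show that $a^{\pm}_\h$ and $\Lambda^\pm$ exist at all energies.

In cases (a) and (b) the long-time part of the proof is Cook's method, as in \cite{HK,AFO}. In case (c) a free wave has size $1/t$ near the cone $|x|=t$. One must then show that the nucleon mass near the cone is integrable against $dt/t$, with uniformly small tails. Integrability follows from the positivity of the wave propagator in three dimensions. Uniformity takes three more steps.
\begin{itemize}
\item A macroscopic cluster that stays near the cone leaves a trail in the field, which costs too much energy. We separate the trail from the vacuum fluctuations by a weighted average borrowed from the detection problem of Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}; see also \cite{BP}.
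\item In the absence of clusters, the field felt by a nucleon near the cone is weak.
\item In a weak field the nucleon disperses out of any thin shell.
\end{itemize}
For finite times we follow the Wigner measure strategy of \cite{AN08,AN15,AF17}. We give a proof, since the massless renormalized model is not covered there.

\medskip\noindent\emph{Outline of the article}: Section \ref{s:model} describes the model, and Section \ref{s:tech} gives energy and dispersive estimates. The light cone is analysed in Section \ref{s:cone}. The classical flow and wave operators are constructed in Section \ref{s:skg}. Section \ref{s:main} contains the main theorems, and Section \ref{s:open} lists what remains open.

\section{The model, its Wigner measures and its asymptotic fields}\label{s:model}

\subsection{The Hamiltonian}
Let $\fH=L^2(\R^d)$, $\sH=\Gamma_s(\fH)\otimes\Gamma_s(\fH)$ and $0<\h\leq1$. We often omit the index $\h$. The nucleon and meson fields satisfy $[\psi(f),\psi^*(g)]=[a(f),a^*(g)]=\h\la f,g\ra$, and $\phi=a+a^*$. On the $n$-nucleon sector $\sH^{(n)}$ put $\dG(A)=\h\sum_{j=1}^nA_j$ and $N_1=\dG(1)$. Let $H_f=\int\omega(k) a^*(k)a(k)\,dk$. We write $\la A\ra_\Psi=\la\Psi,A\Psi\ra$, and $\sQ(A)$ for the form domain of $A$. The following assumption is in force throughout.

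\begin{hyp}\leavevmode
\begin{itemize}
\item $V\in L^1_{\rm loc}(\R^d,\R)$, and $V_-$ is form bounded by $-\Delta$ with relative bound less than one. Adding a constant, we arrange that $h=-\Delta+V\geq0$.
\item $\omega(k)=\sqrt{k^2+m^2}$ with $m\geq0$, and $m>0$ if $d\leq2$.
\item $\lambda_x(k)=e^{ik\cdot x}\omega(k)^{-1/2}\chi(k)$. Either $\chi\in C_0^\infty(\R^d)$ (\emph{cutoff model}), or $d=3$ and $\chi$ is a nonzero real constant (\emph{renormalized model}).
\end{itemize}
\end{hyp}

Set $H_0=\dG(h)+H_f$ and $I_K=\dG(\phi(\one_{|k|\leq K}\lambda_x))$. The Hamiltonian is the strong resolvent limit
\[
H=\lim_{\kappa\to\infty}\,(H_0+I_\kappa+\h E_\kappa N_1).
\]
Here $E_\kappa=0$ in the cutoff model, and $E_\kappa=\int_{|k|\leq\kappa}|\lambda_0|^2(\omega+k^2)^{-1}dk$ in the renormalized one. Nelson's construction \cite{Ne} of this limit is recalled in Lemma \ref{l:dress}. We write $\Psi_t=e^{-itH/\h}\Psi$ and
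\[
\sH_M=\operatorname{Ran}\one(N_1\leq M),\qquad \Pi_M=\one(N_1\leq M)\one(H\leq M).
\]
The unit ball of $\operatorname{Ran}\Pi_M$ is denoted by $\sB_M$.

\subsection{Wigner measures}\label{s:wig}
The classical energy space is $\sX=\sQ(h)\oplus L^2(\omega\,dk)$, with $\|(u,z)\|_\sX^2=\la u,(h+1)u\ra+\la z,\omega z\ra$. Let $\sD=C_0^\infty(\R^d\smallsetminus\{0\})$, and let $\fH_\omega$ be its completion for $\|\xi\|_\omega=\|(1+\omega^{-1/2})\xi\|$. Thus $\fH_\omega=\fH$ if $m>0$. For $\eta=(\eta_1,\eta_2)\in\fH\oplus\fH_\omega$ and $w\in\sX$ put
\[
W(\eta)=e^{\frac i{\sqrt2}(\psi(\eta_1)+\psi^*(\eta_1)+\phi(\eta_2))},\qquad e_\eta(w)=e^{i\sqrt2\Re\la\eta,w\ra},\qquad \eta_t=(e^{-ith}\eta_1,e^{-it\omega}\eta_2).
\]
We identify $\xi\in\fH_\omega$ with $(0,\xi)$.

Let $\h\to0$ along a sequence. For bounded sequences of vectors and a finite complex Borel measure $\nu$ on $\sX$, we write $(\Psi_\h,\Phi_\h)\wig\nu$ if $\la\Psi_\h,W(\eta)\Phi_\h\ra\to\int e_\eta\,d\nu$ for all $\eta\in\sQ(h)\oplus\sD$. When $\Phi_\h=\Psi_\h$ we write $\Psi_\h\wig\mu$ and call $\mu$ the Wigner measure. We use two standard facts; cf.\ \cite[\S6]{AN08}.

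First, if $\la H_0+N_1\ra_{\Psi_\h}\leq C$, then a subsequence has a Wigner measure, and $\int\|w\|_\sX^2d\mu\leq C$. Indeed, the functions $\la W(\cdot)\ra_{\Psi_\h}$ are equicontinuous and their limits are positive definite. The theorems of Bochner and Kolmogorov give a measure in the coordinates of an orthonormal basis $(\eta^i)$ of the dual of $\sX$. The identity $\sum_i\|(\psi(\eta_1^i)+a(\eta_2^i))\Psi\|^2=\la H_0+N_1\ra_\Psi$ gives the bound.

Second, polarization then yields measures for pairs, along subsequences. They are sesquilinear and positive on the diagonal, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:TV}
\|\nu\|_{\rm TV}\leq\limsup\|\Psi_\h\|\,\|\Phi_\h\|.
\end{equation}
Hence Wigner measures pass to limits that are uniform as $\h\to0$.

\begin{definition}
A bounded sequence $\Psi_\h$ is \emph{tight} if $\lim_{M\to\infty}\limsup_{\h\to0}\|(1-\Pi_M)\Psi_\h\|=0$.
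\end{definition}

We shall twice use the \emph{superposition principle} \cite[Theorem 8.2.1]{AGS}, \cite[Theorem 7.1]{AT}. Let $(\rho_t)_{t\in I}$ be a weakly continuous family of probability measures on $\R^k$ or $\R^{\mathbb N}$, with $I$ a compact interval. Suppose that it solves, against smooth cylindrical functions, the continuity equation of a Borel vector field whose components lie in $L^1(d\rho_t\,dt)$. Then there is a random integral curve of this field whose law at each time $t$ is $\rho_t$.

\subsection{Asymptotic fields}
For $\xi\in\fH_\omega$ define
\[
W_t(\xi)=e^{itH/\h}W(\xi_t)e^{-itH/\h},\qquad W^\pm(\xi)=\slim_{t\to\pm\infty}W_t(\xi)=e^{\frac i{\sqrt2}\phi^\pm(\xi)},
\]
and $a^\pm(\xi)=\frac12(\phi^\pm(\xi)+i\phi^\pm(i\xi))$, with adjoint $a^{\pm,*}(\xi)$. Existence is proved in Proposition \ref{p:exist}. Put $\alpha=d/2$ if $m>0$ and $\alpha=(d-1)/2$ if $m=0$. Let $V_*(r)=\operatorname{ess\,inf}_{|x|\geq r}V_+(x)$.

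\begin{hyp}\label{h:2}
One of the following two conditions holds:
\begin{gather}
\int_1^\infty\frac{dr}{r^\alpha(1+V_*(r))}<\infty;\tag{S}\label{S}\\
d=3,\quad m=0,\quad \chi\in C_0^\infty,\quad\chi(0)\neq0,\quad V_\infty=\lim_{|x|\to\infty}V(x)\text{ exists in }\R.\tag{L}\label{L}
\end{gather}
\end{hyp}
Condition \eqref{S} holds for every $V$ when $\alpha>1$. It covers cases (a) and (b) of the introduction, and \eqref{L} is case (c).

\section{Uniform estimates}\label{s:tech}
Constants may depend on $M$ and on fixed test functions, but never on $\h$.

\subsection{Energy estimates}
Let $S=(N_1+1)^2(H_0+1)$.

\begin{lemma}\label{l:dress}
There are unitaries $U_K$ commuting with $N_1$, with functions of the nucleon positions, and with $W(\xi)$ for $\xi$ supported in $\{|k|\leq K\}$, such that the following holds. If $K_1$ is large enough, depending on $M$, and $K_1\leq K\leq\max(K_1,\h^{-1/2})$, then on $\sH_M$, as forms with domain $\sQ(H_0)$,
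\begin{equation}\label{eq:dress}
\hat H:=U_KHU_K^*=H_0+I_{K_1}+Z+\h E_KN_1,\qquad \tfrac12H_0-C_{K_1}\leq\hat H\leq2H_0+C_{K_1}.
\end{equation}
Here $Z$ is a Wick polynomial of degree at most four, and $\pm Z\leq CK_1^{-1/4}S$ on all of $\sH$.
\end{lemma}
\begin{proof}
We use repeatedly that $\pm\phi(f)\leq\eps H_f+\eps^{-1}\|\omega^{-1/2}f\|^2$. In the cutoff model this suffices, with $U_K=1$ and $Z=0$. In the renormalized model set
\[
B_x=-\one_{|k|>K}\frac{\lambda_x}{\omega+k^2},\qquad \mathsf u_x=e^{a(B_x)-a^*(B_x)},\qquad U_K=\prod_j\mathsf u_{x_j}.
\]
The factors commute because $|B_0|$ is even. Cut off $\lambda$ and $B$ at $|k|=\kappa$ for the moment. Conjugation by $U_K$ sends $a(k)$ to $a(k)+\h\sum_jB_{x_j}(k)$, and $p_j=-i\nabla_j$ to $p_j+A_j+A_j^*$, where $A_j=a(kB_{x_j})$. Expanding gives the identity in \eqref{eq:dress} with
\[
Z=I_K-I_{K_1}+\h\sum_j\bigl(2p_jA_j+2A_j^*p_j+A_j^2+A_j^{*2}+2A_j^*A_j\bigr)+\h^2\sum_{i\neq j}v(x_i-x_j),
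\]
where $v(x-y)=\la B_x,\omega B_y\ra+2\Re\la\lambda_x,B_y\ra$.

We have $\|A_j\Phi\|\leq CK^{-1/2}\|H_f^{1/2}\Phi\|$. With $N_>=\int_{|k|>K}a^*a\leq H_f$, we also have
\[
\|A_j^2\Phi\|\leq\|\omega^{-1/4}kB_0\|^2\|N_>^{1/2}H_f^{1/2}\Phi\|.
\]
Moving $(N_>+1)^{1/2}$ to the other side of the scalar product gives $\pm(A_j^2+A_j^{*2})\leq CK^{-1/2}(H_f+1)$. Next, $\|v\|_2\leq CK^{-3/2}$, and $|v|\leq C\|v\|_2(1-\Delta)$ by Sobolev's inequality.

Finally, $I_K-I_{K_1}=\phi(f)$ with $f=\h\sum_j\one_{K_1<|k|\leq K}\lambda_{x_j}$. The diagonal terms of $\|\omega^{-1/2}f\|^2$ are at most $C\h(K-K_1)N_1\leq CN_1/K_1$. The other terms form a pair potential of $L^2$ norm $O(K_1^{-1/2})$. Taking $\eps=K_1^{-1/4}$ proves the bound on $Z$.

The same estimates show that $S^{-1/2}ZS^{-1/2}$ converges in norm as $\kappa\to\infty$, while $U_K$ converges strongly. The KLMN theorem now gives the existence of $H$ and \eqref{eq:dress}, since $E_K\leq C\log(1+K)$.
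\end{proof}

Fix $b=b(M)$ with $H+b\geq1$ on $\sH_M$. The lemma with $K=K_1$ gives, on $\sH_M$,
\begin{equation}\label{eq:field}
\|\phi(\xi)\Psi\|\leq C\|\xi\|_\omega\|(H+b)^{1/2}\Psi\|,\qquad\dG(V_+)\leq C(H+b).
\end{equation}
For compactly supported $\xi$ it also shows that $W(\xi_t)$ is bounded on $\sQ(H)\cap\sH_M$, uniformly in $t$ and $\h$.

\subsection{Dispersive estimates}
For compactly supported $\xi\in\fH_\omega$ put $g_t^\xi(x)=2\Im\la\xi_t,\lambda_x\ra$. The commutation relations give
\begin{equation}\label{eq:heis}
\partial_tW_t(\xi)=\tfrac i{\sqrt2}\,e^{itH/\h}\,\dG(g_t^\xi)W(\xi_t)\,e^{-itH/\h}.
\end{equation}
On $\sH_M$ the integrated identity involves only bounded operators, so it survives the limit $\kappa\to\infty$.

For $\xi\in\sD$, stationary phase gives $|\la\xi_t,\lambda_x\ra|\leq C\la t\ra^{-\alpha}$. The bound improves to $C\la t\ra^{-2}$ for $|x|\leq c|t|$, with $c=c(\xi)>0$. If $d=3$ and $m=0$, then
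\begin{equation}\label{eq:wave}
|\la\xi_t,\lambda_x\ra|\leq C\la t\ra^{-1}\varrho(|x|-|t|),\qquad\varrho(s):=(1+|s|)^{-2}.
\end{equation}

\begin{proposition}\label{p:cook}
Under Assumption \ref{h:2}, for $\xi\in\sD$ and $\Psi\in\sQ(H)\cap\sH_M$,
\begin{gather}
\int_\R\la\dG(|g_t^\xi|)\ra_{\Psi_t}\,dt\leq C\la H+b\ra_\Psi,\label{eq:int}\\
\lim_{T\to\infty}\limsup_{\h\to0}\sup_{\Psi\in\sB_M}\int_{|t|\geq T}\la\dG(|g_t^\xi|)\ra_{\Psi_t}\,dt=0.\label{eq:tail}
\end{gather}
Without Assumption \ref{h:2}, \eqref{eq:int} still holds whenever $d=3$, $m=0$ and $\chi(0)\neq0$.
\end{proposition}
\begin{proof}
Under \eqref{S}, $\sup_x|g_t^\xi(x)|/(1+V_+(x))$ is integrable in $t$, and \eqref{eq:field} gives both claims. In the other cases the claims for $t>0$ follow from \eqref{eq:wave}, Lemma \ref{l:pos} and Proposition \ref{p:shell} below. For $t<0$ use the time reversal $\Psi(\mathbf x,\mathbf k)\mapsto\overline{\Psi(\mathbf x,-\mathbf k)}$, which replaces $\chi(k)$ by $\overline{\chi(-k)}$.
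\end{proof}

\section{Propagation estimates near the light cone}\label{s:cone}

In this section $d=3$, $m=0$ and $\chi(0)\neq0$. All observables commute with $N_1$, so we work in $\sH^{(n)}$ with $n\h\leq M$, uniformly in $n$. For $R\geq1$ and $t>0$ define three functions of $t$ and $\mathbf x=(x_1,\dots,x_n)$:
\begin{gather*}
\mm_R=\h\sum_j\varrho\Bigl(\frac{|x_j|-t}R\Bigr),\qquad \qq_R=\max_{|y|=t}\h\sum_j\varrho\Bigl(\frac{|x_j-y|}R\Bigr),\\
\nn_R=\max_{|y|=t}\h\,\#\{j:|x_j-y|\leq R\}.
\end{gather*}
The first measures the mass in a shell around the cone. The other two measure the largest cluster on the cone, and $\qq_R\leq\mm_R\leq M$. For a nonnegative time-dependent observable $F$ put
\[
[F]_T=\sup_{\Psi\in\sB_M}\int_T^\infty\la F(t)\ra_{\Psi_t}\frac{dt}t,\qquad[F]_\infty=\lim_{T\to\infty}\limsup_{\h\to0}\,[F]_T.
\]
Our goal is $[\mm_1]_\infty=0$.

For $i=1,2,3$ fix a radial function $\beta_i(x)=\int\hat\beta_i(k)e^{ik\cdot x}dk\geq0$ on $\R^i$, with $\beta_i\geq1$ on $\{|x|\leq2\}$ and $\hat\beta_i\in C_0^\infty$. By dilation we arrange that $\chi\neq0$ on a ball containing $\operatorname{supp}\hat\beta_3$.

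\subsection{A bound from positivity}
\begin{lemma}\label{l:pos}
For every $V$, with or without ultraviolet cutoff,
\[
\int_1^\infty\la\mm_R\ra_{\Psi_t}\frac{dt}t\leq C\sqrt R\,\la H+b\ra_\Psi .
\]
\end{lemma}
\begin{proof}
Define $\xi$ by $2\bar\xi\chi=\omega^{-1/2}R^3\hat\beta_3(Rk)$, so that $\|\xi\|_\omega\leq CR^{5/2}$. By Kirchhoff's formula,
\[
g_t^\xi(x)=\Bigl(\frac{\sin t|\nabla|}{|\nabla|}\beta_3(\cdot/R)\Bigr)(x)=\frac1{4\pi t}\int_{|y-x|=t}\beta_3(y/R)\,dS(y)\geq0.
\]
Moreover $g_t^\xi(x)\geq R^2/(4t)$ if $t\geq R$ and $||x|-t|\leq R$. By \eqref{eq:heis}, $\frac d{dt}\la\phi(\xi_t)\ra_{\Psi_t}=\la\dG(g_t^\xi)\ra_{\Psi_t}$. Integrating and using \eqref{eq:field}, we obtain
\[
\int_R^\infty\bigl\la\dG(\one_{||x|-t|\leq R})\bigr\ra_{\Psi_t}\frac{dt}t\leq C\sqrt R\,\la H+b\ra_\Psi.
\]
The interval $[1,R]$ contributes at most $M\log R\,\|\Psi\|^2$. To conclude, use $\varrho(s/R)\leq4\sum_{l\geq0}4^{-l}\one_{|s|\leq2^lR}$.
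\end{proof}

From here to the end of the section we assume \eqref{L}. The operator $H$ is then also defined on $L^2(\R^{3n})\otimes\Gamma_s(\fH)$, with no symmetry in $\mathbf x$, and \eqref{eq:dress} holds there with $\hat H=H$.

\begin{lemma}\label{l:ims}
Let $F(\mathbf x)$ be real, bounded and Lipschitz, and let $\Psi\in\sB_M$. Then:
\begin{enumerate}
\item[(i)] $\la H_0+1\ra_{F\Psi}\leq C\bigl(\|F\Psi\|^2+\|FH\Psi\|^2+\h\sum_j\|(\nabla_jF)\Psi\|^2\bigr)$;
\item[(ii)] $\|FH_f\Psi\|\leq C(\|F\Psi\|+\|FH\Psi\|)$ if $\sum_j|\nabla_jF|\leq2F$;
\item[(iii)] $\|H_f^{3/2}\Psi\|\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The IMS formula $\la H\ra_{F\Psi}=\Re\la F\Psi,FH\Psi\ra+\h\sum_j\|(\nabla_jF)\Psi\|^2$ gives (i).

Put $Y=H_f+1$. The same formula for $H_0$ and the vector $Y^{1/2}\Psi$ gives
\[
\|FY\Psi\|^2\leq\Re\la FY\Psi,FH_0\Psi\ra+5\|FY^{1/2}\Psi\|^2.
\]
Since $\|FH_0\Psi\|\leq\|FH\Psi\|+C\|Y^{1/2}F\Psi\|$, we get (ii).

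By the Kato--Rellich theorem $H_f(H+b)^{-1}$ is uniformly bounded. Insert the pull-through formula
\[
(H+b+\h\omega(k))a(k)\Psi=a(k)(H+b)\Psi-\h^2\sum_j\lambda_{x_j}(k)\Psi
\]
into $\|H_f^{3/2}\Psi\|^2=\int\omega\|(H_f+\h\omega)a(k)\Psi\|^2dk$ to obtain (iii).
\end{proof}

Part (ii) applies to $F=\mm_R^{1/2}$ and to $F=\qq_R$. Since $H\sB_M\subset C\sB_M$, for $T\geq1$ we have
\begin{equation}\label{eq:weighted}
[\mm_R(H_f+1)]_T\leq C\sqrt R,\qquad[\qq_R^2H_f^2]_T\leq C[\qq_R^2]_T\leq C\sqrt R .
\end{equation}

\subsection{Clusters do not follow the cone}
We first replace the cone by a null hyperplane. Given a unit vector $e$, write $x=(x\cdot e,x^\perp)\in\R\times\R^2$. Put
\[
\ell=R^{16},\qquad\mathcal Y=\{y\in\ell\mathbb Z^2:|y|\leq R^{24}\}.
\]
For $\delta>0$ let $\mathcal A_t$ be the set of configurations for which some $y\in\mathcal Y$ satisfies
\begin{equation}\label{eq:cluster}
\h\,\#\{j:|x_j\cdot e-t|\leq2R,\ |x_j^\perp-y|\leq\ell\}\geq\delta.
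\end{equation}

\begin{lemma}\label{l:flat}
For all $\delta,\gamma>0$ there are $\h_0,R_0>0$ with the following property. Let $\h\leq\h_0$ and $R\geq R_0$, and let $I$ be an interval of length $L\in[R^{20},2R^{20}]$. Then for every $e$, every $t_0$ and every $\Phi\in\sQ(H_0)$, not necessarily symmetric,
\[
\frac1L\int_I\|\one_{\mathcal A_t}\Phi_t\|^2dt\leq\gamma\la H_0+1\ra_{\Phi_{t_0}}.
\]
\end{lemma}
\begin{proof}
Normalize $\Phi$ and put $\mathcal E=\la H_0+1\ra_{\Phi_{t_0}}$. The potential enters only through the bound $\la\dG(-\Delta)+H_f\ra_{\Phi_t}\leq C\mathcal E$. After a rigid motion and a time shift we may therefore take $I=[0,L]$ and $e=e_1$. Let $0<\eps<1$, and take $R$ large depending on $\eps$.

\emph{Step 1: test waves.} Set $J=\lfloor\log_2R\rfloor$ and $\theta=\eps^3J\geq1$. Let $r$ range over the $J$ scales $2^l\ell$, $4\leq l<J+4$, and define
\[
\zeta(y)=\sum_rr^{-1}\beta_2(y/r).
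\]
Then $\|\zeta\|_2^2\leq CJ$, $\|\hat\zeta\|_1\leq C/\ell$ and $\|\hat\zeta\|_\infty\leq CR\ell$, and $\hat\zeta$ is supported in $|k^\perp|\leq C/\ell$. For $y\in\mathcal Y$ define $\xi^y$ by
\[
\overline{\xi^y(k)}=i\,\one_{k_1<0}\,\omega(k)^{1/2}\,\frac{R\hat\beta_1(Rk_1)}{\chi(k_1,0)}\,\hat\zeta(k^\perp)e^{-ik^\perp\cdot y}.
\]
Since $|\xi^y|$ is even in $k^\perp$, the products $\la\xi^y,\xi^{y'}\ra$ are real. So for fixed $t$ the fields $X_y=\phi(\xi_t^y)$ commute.

We record three estimates. As $\omega\leq C/R$ on the support of $\xi^y$, the vacuum variance of $X_y$ is
\[
v:=\h\|\xi^y\|^2\leq C\h J.
\]
Parseval's identity in $y$ and the Cauchy--Schwarz inequality in $k_1$ give
\begin{equation}\label{eq:bessel}
\sum_ya^*(\xi_t^y)a(\xi_t^y)\leq C\ell^{-2}\|\hat\zeta\|_\infty^2R\,H_f\leq CR^3H_f.
\end{equation}
Finally, for $t\in I$ we have $|e^{it\omega}-e^{it|k_1|}|\leq C(L\ell^{-2}/|k_1|)^{1/2}$ and $|\chi(k)/\chi(k_1,0)-1|\leq C/\ell$ on the support. Hence
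\begin{equation}\label{eq:plane}
\Bigl|g_t^{\xi^y}(x)-\beta_1\Bigl(\frac{x\cdot e-t}R\Bigr)\zeta(x^\perp-y)\Bigr|\leq C\ell^{-2}(LR)^{1/2}\leq\frac1L.
\end{equation}

\emph{Step 2: large values of the field.} Let $X=\phi(\xi)$ have vacuum variance $v$. Gross's logarithmic Sobolev inequality \cite{Gr} and the entropy inequality give
\[
\mathcal V(X)\leq\frac2v\,a^*(\xi)a(\xi)+\log\int_\R e^{\mathcal V(s)}\frac{e^{-s^2/2v}}{\sqrt{2\pi v}}\,ds .
\]
With $\mathcal V(s)=\frac\theta v(|s|-\theta)_+$ this yields
\[
(|X|-\theta)_+\leq\frac2\theta\bigl(a^*(\xi)a(\xi)+ve^{-\theta^2/2v}\bigr).
\]
If $\h\leq c\eps^6$ with $c$ small, then $ve^{-\theta^2/2v}\leq R^{-16}$. Since $|\mathcal Y|\leq CR^{16}$, \eqref{eq:bessel} gives
\begin{equation}\label{eq:excess}
\sum_y\la(|X_y|-\theta)_+\ra_{\Phi_t}\leq CR^3\mathcal E.
\end{equation}

\emph{Step 3: trajectories.} Let $\rho_t$ be the joint law of the commuting observables $Q=(\mathbf x,(X_y)_y)$ in the state $\Phi_t$. The measure $B\mapsto2\Re\la\Phi_t,\one_B(Q)p_j\Phi_t\ra$ has a density $c_j$ with respect to $\rho_t$, and $\|c_j\|_{L^2(\rho_t)}\leq2\|p_j\Phi_t\|$. Differentiate $\la F(\mathbf x)e^{i\sum\tau_yX_y}\ra_{\Phi_t}$ as in \eqref{eq:heis}. This shows that $\rho_t$ solves the continuity equation with velocity $c_j$ for $x_j$ and $\dG(g_t^{\xi^y})$ for $X_y$.

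The superposition principle provides random (Bohmian) paths $(\mathbf x(t),X(t))$ with laws $\rho_t$. They satisfy
\[
\E\mathcal L\leq CL\mathcal E,\qquad\text{where }\mathcal L=\h\sum_j\int_I|\dot x_j|\,dt .
\]
By \eqref{eq:plane},
\[
D_y:=\int_I\h\sum_j\beta_1\Bigl(\frac{x_j(t)\cdot e-t}R\Bigr)\zeta(x_j^\perp(t)-y)\,dt\leq|X_y(0)|+|X_y(L)|+1.
\]
Thus \eqref{eq:excess}, at $t=0$ and $t=L$, implies
\begin{equation}\label{eq:bad}
\E\sum_yD_y\one(D_y>4\theta)\leq CR^3\mathcal E.
\end{equation}

\emph{Step 4: a cluster leaves a trail.} Fix a path and let $\mathcal S=\{t\in I:\mathbf x(t)\in\mathcal A_t\}$. The integral to be estimated equals $\E|\mathcal S|$. For $t\in\mathcal S$ let $y(t)$ be the first point of $\mathcal Y$, in a fixed order, that satisfies \eqref{eq:cluster}. By positivity of $\beta_1$ and $\beta_2$,
\begin{equation}\label{eq:deposit}
D_y\geq\delta\sum_rr^{-1}\bigl|\{t\in\mathcal S:|y(t)-y|\leq r\}\bigr|.
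\end{equation}
Let $\mathcal S'=\{t\in\mathcal S:D_{y(t)}\leq4\theta\}$. The smallest scale in \eqref{eq:deposit}, together with \eqref{eq:bad}, gives
\[
\E|\mathcal S\smallsetminus\mathcal S'|\leq C\ell R^3\mathcal E/\delta\leq CL\mathcal E/(\delta R).
\]

Fix a scale $r$ and divide $I$ into at most $2L/(\eps r)$ intervals of length at most $\eps r$. Call such an interval $I'$ slow if $\h\sum_j\int_{I'}|\dot x_j|\leq\delta r/16$. The other intervals have total length at most $16\eps\mathcal L/\delta$. So the slow intervals contain a part of $\mathcal S'$ of measure at least
\[
\Sigma=(|\mathcal S'|-16\eps\mathcal L/\delta)_+ .
\]

In a slow interval, the nucleons that travel further than $r/8$ have mass at most $\delta/2$. Hence, for $t\in\mathcal S'\cap I'$, the open cylinder $|x^\perp-y(t)|<r/4$ holds mass at least $\delta/2$ at the initial time of $I'$. A maximal $r/2$-separated set of such points $y(t)$ therefore has at most $2M/\delta$ elements. It splits $\mathcal S'\cap I'$ into as many classes, within each of which $|y(t)-y(t')|\leq r$.

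There are at most $4ML/(\delta\eps r)$ classes in all. By the Cauchy--Schwarz inequality,
\[
\bigl|\{(t,t')\in\mathcal S'\times\mathcal S':|y(t)-y(t')|\leq r\}\bigr|\geq\frac{\delta\eps r\,\Sigma^2}{4ML}.
\]
Summing over the $J$ scales in \eqref{eq:deposit} gives
\[
4\eps^3JL\geq\int_{\mathcal S'}D_{y(t)}\,dt\geq J\,\frac{\delta^2\eps\Sigma^2}{4ML},
\]
that is, $\Sigma\leq4\eps\sqrt M L/\delta$. Altogether $\E|\mathcal S|\leq C\delta^{-1}(\eps+R^{-1})L\mathcal E$. Choose $\eps$ small, and then $\h_0$ and $R_0$.
\end{proof}

The gain $\gamma$ is only a constant, but the exponents in the lemma do not depend on it. An induction on scales therefore turns it into a power of $\log T$.

\begin{proposition}\label{p:cluster}
For every $R\geq1$, $[\qq_R^2]_\infty=0$.
\end{proposition}
\begin{proof}
For large $T$ put
\[
P(R,\delta)=\sup_{\Psi\in\sB_M}\frac1T\int_T^{2T}\|\one(\nn_R\geq\delta)\Psi_t\|^2dt .
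\]
Fix $\delta_0>0$. We claim that there are $\h_0,R_0$ such that
\begin{equation}\label{eq:induct}
P(R,\delta)\leq24^{-3}P(R^{24},\delta-R^{-1})+R^{-1}
\end{equation}
for $\h\leq\h_0$, $\delta\geq\delta_0/2$ and $R_0\leq R\leq T^{1/50}$. In the proof constants may depend on $\delta_0$. We may assume $n\h\geq\delta$, so that $\|\nabla_1\Psi_t\|\leq C$ by symmetry.

Let $D=R^{23}$ and $\varsigma(s)=\min(1,(1+s)_+)$. Set $\tilde\nn=\max_{|y|=t}\h\sum_j\varsigma(1-|x_j-y|/D)$. Mollify $\varsigma(R(\tilde\nn-\delta))$ at unit scale in $t$ and in each $x_j$. The resulting function $F$ satisfies
\begin{gather*}
\one(\nn_R\geq\delta)\leq F\leq\one(\nn_{3D}\geq\delta-R^{-1}),\\
|\partial_tF|\leq CR/D,\qquad|\nabla_jF|+|\Delta_jF|\leq C\h R/D.
\end{gather*}
Take a partition $\sum_a\vartheta_a^2=1$ of $\R^3$, obtained by dilating a fixed smooth periodic one, with $\vartheta_a$ supported in a ball $B(y_a,D)$. Put $F_a=F\vartheta_a(x_1)$. Then
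\[
(\partial_t+iH/\h)F_a\Psi_t=(\partial_tF_a)\Psi_t-i\sum_j(2\nabla_jF_a\cdot\nabla_j+\Delta_jF_a)\Psi_t,
\]
and the $\ell^2$ sum over $a$ of the norms of these vectors is $O(R/D)$.

Divide $[T,2T]$ into intervals $I$ of equal length $L\in[R^{20},2R^{20}]$. For $t_0,t\in I$ put $\Phi_t^a=e^{-i(t-t_0)H/\h}F_a(t_0)\Psi_{t_0}$. Duhamel's formula and Lemma \ref{l:ims}(i) give
\begin{gather*}
\sum_a\|F_a(t)\Psi_t-\Phi_t^a\|^2\leq C(LR/D)^2\leq CR^{-4},\\
\sum_a\la H_0+1\ra_{\Phi_{t_0}^a}\leq C\bigl(\|F\Psi_{t_0}\|^2+\|FH\Psi_{t_0}\|^2+R^{-4}\bigr).
\end{gather*}

Let $\mathcal G_t$ be the event that $x_1$ lies in a closed ball of radius $R$ and mass at least $\delta$, centred at some $y$ with $|y|=t$. By symmetry,
\[
\|\one(\nn_R\geq\delta)\Psi_t\|^2\leq\frac M\delta\|\one_{\mathcal G_t}\Psi_t\|^2=\frac M\delta\sum_a\|\one_{\mathcal G_t}F_a\Psi_t\|^2.
\]
On $\mathcal G_t\cap\operatorname{supp}F_a$ we have $|y-y_a|\leq2D$. With $e=y_a/|y_a|$ this gives $|y^\perp|\leq2D$ and $|y\cdot e-t|\leq4D^2/T\leq1$. The configuration therefore lies in $\mathcal A_t$. Lemma \ref{l:flat}, with threshold $\delta_0/2$, applied to each $\Phi^a$ yields
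\[
\frac1L\int_I\|\one(\nn_R\geq\delta)\Psi_t\|^2dt\leq C\gamma\bigl(\|F\Psi_{t_0}\|^2+\|FH\Psi_{t_0}\|^2\bigr)+CR^{-4}.
\]
Average over $t_0\in I$ and over $I$, and use $H\sB_M\subset C\sB_M$. For $\gamma$ small this is \eqref{eq:induct}.

Now iterate \eqref{eq:induct}, starting from $R=(\log T)^3$ and $\delta=\delta_0$, until the scale exceeds $T^{1/50}$. The number $k$ of steps satisfies $24^k\geq\log T/(150\log\log T)$, and the total loss in $\delta$ is at most $2(\log T)^{-3}$. Hence, for large $T$,
\[
P((\log T)^3,\delta_0)\leq24^{-3k}+2(\log T)^{-3}\leq(\log T)^{-2}.
\]
This is summable over dyadic $T$. So $[\one(\nn_R\geq\delta)]_\infty=0$ for all $R$ and $\delta$.

Finally, $\qq_R\leq\nn_{R'}+\delta$ with $R'=R\sqrt{M/\delta}$. Thus $\qq_R^2\leq2\delta\,\mm_R+M^2\one(\nn_{R'}\geq\delta)$. Apply Lemma \ref{l:pos} and let $\delta\to0$.
\end{proof}

\subsection{The field near the cone}
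Write $\one_R(x)=\one(||x|-t|\leq R)$.

\begin{proposition}\label{p:weak}
For every $R\geq1$, $[\dG(\one_R(x)\phi(\lambda_x)^2)]_\infty=0$.
\end{proposition}
\begin{proof}
Given $\eps>0$, choose $\xi\in\sD$ with $\|\omega^{-1/2}(\lambda_0-\xi)\|^2\leq\eps$. Put $b_{y,\sigma}=a(e^{ik\cdot y+i\sigma\omega}\xi)$ and $b_y=b_{y,0}$. With $v=\h\|\xi\|^2$, the operator $\mathsf N=b_y^*b_y$ has spectrum $\{0,v,2v,\dots\}$, and $b_y^{*3}b_y^3=\mathsf N(\mathsf N-v)(\mathsf N-2v)$. Hence $\mathsf N\leq\eps+2v+\eps^{-2}b_y^{*3}b_y^3$, and
\[
\phi(\lambda_x)^2\leq C\eps(H_f+1)+C_\xi\h+C\eps^{-2}b_x^{*3}b_x^3.
\]
By \eqref{eq:weighted}, the first two terms contribute at most $C\eps\sqrt R$.

For $\Phi$ in the meson Fock space, $y\mapsto b_y^3\Phi$ has compact Fourier support. It thus equals its convolution with a Schwartz function, which gives
\[
\one_R(x)\,b_x^{*3}b_x^3\leq C_RG(t),\qquad G(t):=\int\varrho(|y|-t)^2\,b_y^{*3}b_y^3\,dy .
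\]
It remains to prove $[G]_\infty=0$ for fixed $\xi$.

We need the Fock space form of the $L^4$ Strichartz estimate:
\begin{equation}\label{eq:str}
\iint\|b_{y,\sigma}^2\Phi\|^2dy\,d\sigma\leq C\iint\omega(k)\omega(k')\|a(k)a(k')\Phi\|^2dk\,dk'\leq C\|H_f\Phi\|^2.
\end{equation}
It follows as usual from Plancherel's theorem in $(y,\sigma)$, the Cauchy--Schwarz inequality, and
\[
\int\frac{\delta(|k|+|p-k|-s)}{|k|\,|p-k|}\,dk=2\pi\qquad(s>|p|).
\]
Applying \eqref{eq:str} to $a(k)\Phi$ also gives $\iint\|b_{y,\sigma}^3\Phi\|^2dy\,d\sigma\leq C\|H_f^{3/2}\Phi\|^2$.

For $t\geq T$ let $t_*$ be the largest number $2^lT\leq t$. Differentiate \eqref{eq:heis} three times in the test function, which Lemma \ref{l:ims}(iii) permits, and integrate from $t_*$ to $t$. This gives
\begin{equation}\label{eq:duh}
\|b_y^3\Psi_t\|\leq\|b_{y,t-t_*}^3\Psi_{t_*}\|+3\int_0^{t-t_*}\|\Gamma_{y,\sigma}b_{y,\sigma}^2\Psi_{t-\sigma}\|\,d\sigma,
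\end{equation}
where $\Gamma_{y,\sigma}=\h\sum_j\la\xi_{-\sigma},\lambda_{x_j-y}\ra$.

Let $\tau\in\{1,2,4,\dots\}$ and $\tau\leq1+\sigma<2\tau$. If $y'$ is a point of the sphere of radius $t-\sigma$ nearest to $y$, then $|x-y'|\leq||x-y|-\sigma|+||y|-t|+2\sigma$. So \eqref{eq:wave} implies
\[
\varrho(|y|-t)\,|\Gamma_{y,\sigma}|\leq C\tau^{-1}\qq_\tau(t-\sigma).
\]

Take the norm of \eqref{eq:duh} in $L^2(\varrho(|y|-t)^2dy\,dt/t)$ over $t\geq T$. The first term contributes $O(T^{-1/2})$. For the range $\tau\leq1+\sigma<2\tau$, use the Cauchy--Schwarz inequality in $\sigma$, substitute $s=t-\sigma$, and apply \eqref{eq:str}. The square of its contribution is at most
\[
\frac C\tau\int_T^\infty\frac{ds}s\iint\|b_{y,\sigma}^2\,\qq_\tau(s)\Psi_s\|^2dy\,d\sigma\leq\frac C\tau[\qq_\tau^2H_f^2]_T.
\]
By \eqref{eq:weighted} we conclude that
\[
[G]_T^{1/2}\leq CT^{-1/2}+C\sum_\tau\tau^{-1/2}[\qq_\tau^2]_T^{1/2}.
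\]
Each term of the series is at most $C\tau^{-1/4}$, and vanishes in the limit by Proposition \ref{p:cluster}. Dominated convergence finishes the proof.
\end{proof}

\subsection{Dispersion out of a thin shell}
\begin{proposition}\label{p:shell}
$[\mm_1]_\infty=0$.
\end{proposition}
\begin{proof}
For Hilbert-space-valued functions on $(-R,R)$ we have, uniformly in $\tau\in\R$,
\begin{equation}\label{eq:ode}
\sup_{|s|\leq R/2}\|v(s)\|^2\leq CR^{-1}\|v\|_{L^2}^2+CR^3\|v''+\tau v\|_{L^2}^2.
\end{equation}
By scaling and translation it suffices to bound $v(0)$ when $R=1$. Variation of constants gives, for $0\leq s\leq1$,
\[
\|v(s)+v(-s)-2\cos(\sqrt\tau s)v(0)\|\leq\max(1,\cos(\sqrt\tau s))\,\|v''+\tau v\|_{L^1}.
\]
If $\tau\geq0$, use $\int_0^1\cos^2(\sqrt\tau s)\,ds\geq1/4$. If $\tau<0$, divide by $\cos(\sqrt\tau s)\geq1$. This proves \eqref{eq:ode}.

Now single out the first nucleon:
\[
i\partial_t\Psi_t=(-\Delta_1+H'+\mathcal W)\Psi_t,\qquad\mathcal W=\phi(\lambda_{x_1})+V(x_1)-V_\infty,
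\]
where $H'$ is self-adjoint and acts on the other variables. Let $\mathbf L^2$ be the squared angular momentum of $x_1$, and $P=\one(\mathbf L^2\leq T^{9/4})$. Let $\kappa\in C_0^\infty((\frac12,4),[0,1])$ equal one on $[1,2]$. For $|s|<R\ll T$ define
\[
v(t,s)=\kappa(t/T)\,e^{-is/2-it/4}\,e^{itH'-i\mathbf L^2/t}\,(t+s)\,(P\Psi_t)\big|_{|x_1|=t+s}.
\]
This function takes values in $L^2(\mathbb S^2)\otimes\sH^{(n-1)}$. In polar coordinates one finds that $(i\partial_t+\partial_s^2)v$ is the sum of three terms:
\begin{itemize}
\item the same expression as $v$, with $\mathcal W\Psi_t$ in place of $\Psi_t$;
\item the term $((t+s)^{-2}-t^{-2})\mathbf L^2v$, whose norm is $O(RT^{-3/4})\|v\|$;
\item a term containing $T^{-1}\kappa'$.
\end{itemize}
Take the Fourier transform in $t$ and apply \eqref{eq:ode}. For $R_0\leq R/2$ this gives
\[
\int_T^{2T}\|\one_{R_0}(x_1)P\Psi_t\|^2dt\leq CR_0\int_{T/2}^{4T}\Bigl(\frac1R\|\one_R(x_1)\Psi_t\|^2+R^3\|\one_R(x_1)\mathcal W\Psi_t\|^2\Bigr)dt+C_R.
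\]
Moreover, for $t\in[T,2T]$,
\[
n\h\|\one_{R_0}(x_1)(1-P)\Psi_t\|^2\leq CT^{-1/4}n\h\|\nabla_1\Psi_t\|^2\leq CT^{-1/4}.
\]
Multiply the first bound by $n\h/T$, add the second, and sum over dyadic $T$. The term with $\mathcal W$ vanishes in the limit by Proposition \ref{p:weak} and \eqref{L}. By Lemma \ref{l:pos},
\[
[\dG(\one_{R_0})]_\infty\leq CR_0R^{-1}[\mm_R]_\infty\leq CR_0R^{-1/2}.
\]
Since $R$ is arbitrary, the left side is zero. Finally $\mm_1\leq\dG(\one_{R_0})+4R_0^{-2}\mm_{R_0}$, so $[\mm_1]_\infty\leq CR_0^{-3/2}$ for every $R_0$.
\end{proof}

\section{Dynamics and scattering for the Schr\"odinger--Klein--Gordon equation}\label{s:skg}

We return to general $d$, $m$ and $\chi$. For $w=(u,z)$ put $\varphi_z(x)=2\Re\la\lambda_x,z\ra$ and $\mathcal N(w)=(\varphi_zu,\int\lambda_x|u(x)|^2dx)$. The S-KG equation is
\begin{equation}\label{eq:skg}
i\partial_tw=(h\oplus\omega)w+\mathcal N(w).
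\end{equation}
We have
\begin{equation}\label{eq:sob}
\|\varphi_zu\|\leq C\min(\|z\|,\|\omega^{1/2}z\|)\,\|u\|_{H^1}.
\end{equation}
With a cutoff this holds because $\varphi_z$ is bounded. Without one, use $\|\varphi_z\|_3\leq C\|z\|$ and $\|\varphi_z\|_6\leq C\|\omega^{1/2}z\|$. By \eqref{eq:sob} and duality, $\|\mathcal N(w)\|_{\fH\oplus\fH}\leq C\|w\|_\sX^2$. By a solution we mean a function $w\in L^2_{\rm loc}(\R,\sX)$ satisfying the Duhamel form of \eqref{eq:skg}.

\begin{proposition}\label{p:flow}
Every $w_0\in\sX$ is the initial value of a unique solution $\mathbf\Phi_t(w_0)$. It is bounded in $\sX$ uniformly in $t$, and $\mathbf\Phi_t$ is a Borel map. Every tight sequence has a subsequence with a Wigner measure. If $\Psi_\h$ is tight and $\Psi_\h\wig\mu$, then $e^{-itH/\h}\Psi_\h\wig(\mathbf\Phi_t)_*\mu$.
\end{proposition}
\begin{proof}
\emph{Step 1: uniqueness.} For two solutions put $\zeta=z-z'-e^{-it\omega}(z_0-z_0')$. Since $\varphi_z$ is real, \eqref{eq:sob} and its dual form give, for $t\geq0$,
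\[
\frac d{dt}\bigl(\|u-u'\|+\|\zeta\|\bigr)\leq C(\|u\|_{H^1}+\|u'\|_{H^1})\bigl(\|u-u'\|+\|\zeta\|+\|w_0-w_0'\|_\sX\bigr),
\]
and similarly for $t\leq0$. Gronwall's lemma gives uniqueness. It also shows that $\la\eta,w(t)\ra$ depends continuously on the data, among solutions with a common bound.

\emph{Step 2: dressing.} By \eqref{eq:TV} it suffices to consider normalized $\Psi_\h\in\sH_M$ with $\la H+b\ra_{\Psi_\h}$ bounded. Take $K=\h^{-1/2}$ and $\hat\Psi_t=U_K\Psi_t$. By \eqref{eq:dress}, $\la S\ra_{\hat\Psi_t}\leq C$ for all $t$.

Let $\eta\in\sQ(h)\oplus\sD$. Conjugation by $W(s\eta/\h)$ translates $(\psi,a)$ by $is\eta/\sqrt2$. Also, $S$ is comparable to the sum of the normally ordered forms of $N_1^l$ and $N_1^lH_0$ over $0\leq l\leq2$. Consequently
\begin{equation}\label{eq:WS}
\|S^{1/2}W(s\eta_t/\h)S^{-1/2}\|\leq C_\eta\qquad(|s|\leq1,\ t\in\R).
\end{equation}
In the renormalized model $U_K\psi(x)U_K^*=\mathsf u_x^*\psi(x)$, and $\|(\mathsf u_x^{\pm1}-1)(H_f+1)^{-1/2}\|\leq C/K$. Duhamel's formula and \eqref{eq:WS} give $\|(U_KW(\eta)U_K^*-W(\eta))\hat\Psi_t\|\leq C_\eta/K$. So $\Psi_t$ and $\hat\Psi_t$ have the same Wigner measures, and these exist along subsequences by \S\ref{s:wig}.

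\emph{Step 3: the limit equation.} We have
\[
\frac d{dt}\la W(\eta_t)\ra_{\hat\Psi_t}=\frac i\h\bigl\la[I_{K_1}+Z',W(\eta_t)]\bigr\ra_{\hat\Psi_t},\qquad Z'=Z+\h E_KN_1.
\]
For fixed large $K_1$ and small $\h$, $\pm Z'\leq CK_1^{-1/4}S$. The function
\[
p(s)=\bigl\la W(s\eta_t/\h)W(\eta_t)^*\hat\Psi_t,\,Z'\,W(s\eta_t/\h)\hat\Psi_t\bigr\ra
\]
is a polynomial of degree at most four. By \eqref{eq:WS} it is bounded by $CK_1^{-1/4}$ on $[-1,1]$, and hence so is its derivative. The contribution of $Z'$ is $i(p(\h)-p(0))/\h=O(K_1^{-1/4})$.

Let $\mathcal N_{K_1}$ be $\mathcal N$ with $\lambda$ cut off at $K_1$. The contribution of $I_{K_1}$ is $\la W(\eta_t)q^{\rm Wick}\ra_{\hat\Psi_t}+O(\h)$, where $q(w)=i\sqrt2\Im\la\eta_t,\mathcal N_{K_1}(w)\ra$. The quadratic polynomial $q$ has two kinds of terms. One is $\la u,gu\ra$ with $g$ a Schwartz function, so that $g(h+1)^{-1/2}$ is compact. The others are bilinear in $u,z$ or their conjugates, with kernels in $\fH\otimes\fH_\omega$.

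Thus, up to an arbitrarily small error relative to $S$ and a term $O(\h)$, $q^{\rm Wick}$ is a finite combination of products $f_1f_2$ of self-adjoint fields, with $f_1$ a nucleon field. The corresponding error in $q$ is small relative to $\|w\|_\sX^2$. The operators $f_2f_1S^{-1/2}$ and $f_1^2S^{-1/2}$ are uniformly bounded. So replacing $f_2$, and then $f_1$, by $\sin(sf_i)/s$ costs $O(s)$. It follows that $\la W(\eta_t)q^{\rm Wick}\ra_{\hat\Psi_t}\to\int e_{\eta_t}q\,d\mu_t$ whenever $\hat\Psi_t\wig\mu_t$.

The derivative above is uniformly bounded. By a diagonal argument there is a subsequence with $\hat\Psi_t\wig\mu_t$ for all $t$, and $\int\|w\|_\sX^2d\mu_t\leq C$. Letting $\h\to0$ and then $K_1\to\infty$, we obtain
\[
\int e_{\eta_t}d\mu_t=\int e_\eta\,d\mu_0+i\sqrt2\int_0^t\!\!\int e_{\eta_s}(w)\Im\la\eta_s,\mathcal N(w)\ra\,d\mu_s(w)\,ds.
\]
This is a continuity equation in the coordinates $\Re\la\eta_t^i,w\ra$, where $(\eta^i)$ is a sequence of test functions dense in $\fH\oplus\fH_\omega$. By the superposition principle, $\mu_t$ is the law at time $t$ of a random path. By the moment bound this path is almost surely locally square integrable in $\sX$, so it solves \eqref{eq:skg}.

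\emph{Step 4: conclusion.} Given $w_0=(u_0,z_0)$, take the coherent states centred at $(u_0,\one_{|k|>\h}z_0)$. Project them onto $\sH_M$ with $M=\|u_0\|^2+1$, normalize, and apply $U_K^*$. These states have bounded energy and Wigner measure $\delta_{w_0}$. Steps 1 and 3 give a solution $w(t)$ with $\mu_t=\delta_{w(t)}$, and $\|w(t)\|_\sX$ is bounded in terms of $\|w_0\|_\sX$.

Step 1 now shows that $\mathbf\Phi_t$ is Borel, and that $\mu_t=(\mathbf\Phi_t)_*\mu_0$ in Step 3. This limit does not depend on the subsequence.
\end{proof}

\begin{proposition}\label{p:wave}
Suppose that Assumption \ref{h:2} holds, or that $d=3$, $m=0$ and $\chi(0)\neq0$. For every $w_0\in\sX$, with $(u(t),z(t))=\mathbf\Phi_t(w_0)$, the wave operators
\[
\Lambda^\pm(w_0)=\wlim_{t\to\pm\infty}e^{it\omega}z(t)
\]
exist in $L^2(\omega\,dk)$. They are Borel maps.
\end{proposition}
\begin{proof}
Use the states of Step 4 above, and let $\xi\in\sD$. By \eqref{eq:heis} and \eqref{eq:int}, the functions $t\mapsto\la W_t(\xi)\ra_{\Psi_\h}$ have uniformly bounded total variation. So their pointwise limit $\exp(i\sqrt2\Re\la\xi_t,z(t)\ra)$ converges as $t\to\pm\infty$. The exponent is continuous in $t$, hence it converges too. Since $z(t)$ is bounded in $L^2(\omega\,dk)$, the claim follows by density.
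\end{proof}

\section{Semiclassical limit of incoming and outgoing fields}\label{s:main}

\subsection{Weyl operators}
\begin{proposition}\label{p:exist}
Under the hypotheses of Proposition \ref{p:wave}, $W^\pm(\xi)$ exists for all $\xi\in\fH_\omega$ and all $\h\in(0,1]$, and $\phi^\pm(\xi)$ obeys the first bound in \eqref{eq:field}. Under Assumption \ref{h:2}, every tight sequence satisfies
\begin{equation}\label{eq:unif}
\lim_{t\to\pm\infty}\limsup_{\h\to0}\|(W^\pm(\xi)-W_t(\xi))\Psi_\h\|=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $\xi\in\sD$, $\Psi\in\sB_M$, $s<t$ and $\Phi=(W_t(\xi)-W_s(\xi))\Psi$. Then $\la H+b\ra_\Phi\leq C$. The operator $W(\xi_\tau)$ commutes with functions of $\mathbf x$. So \eqref{eq:heis} and the Cauchy--Schwarz inequality give
\[
\|\Phi\|^4\leq\int_s^t\la\dG(|g_\tau^\xi|)\ra_{\Phi_\tau}d\tau\int_s^t\la\dG(|g_\tau^\xi|)\ra_{\Psi_\tau}d\tau.
\]
The first factor is bounded by \eqref{eq:int}. Applying \eqref{eq:int} to the second factor gives existence, and applying \eqref{eq:tail} gives \eqref{eq:unif}.

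Both statements extend to the stated vectors because $W_t(\xi)$ is unitary. They extend to $\fH_\omega$ because \eqref{eq:field} and the Weyl relations give
\begin{equation}\label{eq:lip}
\|(W_t(\xi)-W_t(\xi'))\Psi\|\leq C(1+\|\xi'\|)\|\xi-\xi'\|_\omega\|(H+b)^{1/2}\Psi\|.
\end{equation}
The Weyl relations and \eqref{eq:lip} pass to the limit. Stone's theorem then gives $\phi^\pm(\xi)$ and its bound.
\end{proof}

\begin{thm}\label{thm:main}
Let Assumption \ref{h:2} hold, and let $\Psi_\h$ be a tight sequence with $\Psi_\h\wig\mu$. For all $\xi_1,\dots,\xi_p\in\fH_\omega$ and all signs $\sigma_1,\dots,\sigma_p$,
\[
\lim_{\h\to0}\bigl\la\Psi_\h,W^{\sigma_1}(\xi_1)\cdots W^{\sigma_p}(\xi_p)\Psi_\h\bigr\ra=\int_\sX\exp\Bigl(i\sqrt2\sum_{j=1}^p\Re\la\xi_j,\Lambda^{\sigma_j}(w)\ra\Bigr)d\mu(w).
\]
\end{thm}
\begin{proof}
Let $\Psi_\h,\Phi_\h$ be tight with $(\Psi_\h,\Phi_\h)\wig\nu$. We show that $W^\pm(\xi)\Phi_\h$ is tight and that
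\begin{equation}\label{eq:mult}
(\Psi_\h,W^\pm(\xi)\Phi_\h)\wig e^{i\sqrt2\Re\la\xi,\Lambda^\pm\ra}\,\nu.
\end{equation}
The theorem then follows by induction on $p$. By \eqref{eq:lip} we may assume $\xi\in\sD$.

Tight sequences form a vector space. This space is invariant under the dynamics, and under $W(\xi_t)$, which is uniformly bounded on $\sQ(H)\cap\sH_M$. By polarization, Proposition \ref{p:flow} gives $(\Psi_t,\Phi_t)\wig(\mathbf\Phi_t)_*\nu$. The Weyl relations then give $(\Psi_t,W(\xi_t)\Phi_t)\wig e_{\xi_t}(\mathbf\Phi_t)_*\nu$. Evolving this pair back to time zero, we obtain
\[
(\Psi_\h,W_t(\xi)\Phi_\h)\wig(e_{\xi_t}\circ\mathbf\Phi_t)\,\nu.
\]
Let $t\to\pm\infty$. Tightness and \eqref{eq:mult} follow from \eqref{eq:unif}, Proposition \ref{p:wave} and dominated convergence.
\end{proof}

\subsection{Transition and scattering amplitudes}
A \emph{monomial} of degree $p$ and sign $\sigma$ is a product $A$ of $p$ operators $a^\sigma(\xi_j)$ or $a^{\sigma,*}(\xi_j)$, with $\xi_j\in\fH_\omega$. Its symbol $\mathsf A(w)$ is obtained by replacing these operators with $\la\xi_j,\Lambda^\sigma(w)\ra$ and $\la\Lambda^\sigma(w),\xi_j\ra$ respectively.

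\begin{thm}\label{thm:amp}
Let Assumption \ref{h:2} hold. Let $\Psi_\h\in\sH_M$ satisfy $\Psi_\h\wig\mu$ and $\la(H+b)^s\ra_{\Psi_\h}\leq C$ for some $s>0$. Let $A$ and $A'$ be monomials of degrees $p\leq s$ and $p'<s$, with equal or opposite signs. Then
\[
\lim_{\h\to0}\la A\Psi_\h,A'\Psi_\h\ra=\int_\sX\overline{\mathsf A(w)}\,\mathsf A'(w)\,d\mu(w).
\]
In particular \eqref{eq:intro} holds for these degrees.
\end{thm}
\begin{proof}
Put $\Theta=H+b$ and $\Phi^E=\one(\Theta\leq E)\Phi$, and suppose first that all test functions lie in $\sD$. By definition, $e^{itH/\h}a^\pm(\xi)e^{-itH/\h}=a^\pm(e^{it\omega}\xi)$. Taking Fourier supports in $t$, we see that $a^\pm(\xi)$ preserves $\operatorname{Ran}\one(\Theta\leq E)$, and that $a^{\pm,*}(\xi)$ maps it into $\operatorname{Ran}\one(\Theta\leq E+C_\xi\h)$.

The first fact and \eqref{eq:field} give
\[
\|\one(\Theta>E)a^\pm(\xi)\Phi\|\leq C\|\xi\|_\omega\|\one(\Theta>E)\Theta^{1/2}\Phi\|.
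\]
Squaring and integrating in $E$ yields $\|\Theta^ra^\pm(\xi)\Phi\|\leq C\|\xi\|_\omega\|\Theta^{r+1/2}\Phi\|$ for $r\geq0$. After normal ordering of $A^*A$ we get
\begin{equation}\label{eq:mono}
\|A\Phi\|\leq C\prod_j\|\xi_j\|_\omega\,\|\Theta^{p/2}\Phi\|.
\end{equation}
This bound extends by continuity to $\xi_j\in\fH_\omega$.

Suppose that $\Phi_\h=\Phi_\h^E$ for a fixed $E$, and that $(\Psi_\h',\Phi_\h)\wig\nu$ with $\Psi'_\h$ tight. Then $\frac{\sqrt2}{i\eps}(W^\pm(\eps\xi)-1)\Phi_\h=\phi^\pm(\xi)\Phi_\h+O(\eps)$, uniformly in $\h$. By \eqref{eq:mult} and \eqref{eq:TV},
\[
(\Psi_\h',\phi^\pm(\xi)\Phi_\h)\wig2\Re\la\xi,\Lambda^\pm\ra\,\nu.
\]
The vectors $\phi^\pm(\xi)\Phi_\h$ again have bounded spectral support. So the rule can be iterated, with any signs.

Now let $\|\Theta^{s/2}\Phi_\h\|\leq1$ and $\Phi_\h\wig\mu'$, and pass to subsequences as needed. We have $\|a^\pm(\xi)^k\Phi_\h^E\|\leq(C\sqrt E\|\xi\|_\omega)^k$ for all $k$. By the rule just proved, the Wigner measure of $\Phi_\h^E$ is carried by $\{|\la\xi,\Lambda^\pm\ra|\leq C\sqrt E\|\xi\|_\omega\}$. Since $\|\Phi_\h-\Phi_\h^E\|^2\leq E^{-s}$, the parallelogram law gives
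\begin{equation}\label{eq:tails}
\mu'\bigl(|\la\xi,\Lambda^\pm\ra|>C\sqrt E\|\xi\|_\omega\bigr)\leq2E^{-s}.
\end{equation}
This too extends to $\xi\in\fH_\omega$.

Finally, along a subsequence, $(\Psi_\h,\Psi_\h^E)\wig\nu^E$ for all integers $E$. By \eqref{eq:mono},
\[
\la A\Psi_\h,A'\Psi_\h\ra=\la\Psi_\h,A^*A'\Psi_\h^E\ra+O(E^{(p'-s)/2}),
\]
and the first term tends to $\int\overline{\mathsf A}\mathsf A'd\nu^E$. By \eqref{eq:TV}, $\nu^E\to\mu$ in total variation. By polarization the measures $|\nu^E|$ satisfy \eqref{eq:tails} up to a common constant. As $p+p'<2s$, the function $\overline{\mathsf A}\mathsf A'$ is uniformly integrable with respect to them. This proves the formula for test functions in $\sD$. The bounds \eqref{eq:mono} and \eqref{eq:tails} extend it to $\fH_\omega$.
\end{proof}

\begin{remark}
The hypotheses of \cite{AFO} on the model imply \eqref{S}, and their condition $\la H_0+N_1^2\ra_{\Psi_\h}\leq C$ implies tightness. So the limit formula of \cite[Theorem 5.2]{AFO} is contained in the case $p=1$ of Theorem \ref{thm:main}. Any degree at most $2s-1$ can be split as $p+p'$ with $p\leq s$ and $p'<s$. Hence Theorem \ref{thm:amp} contains \cite[Corollary 5.7]{AFO}.
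\end{remark}

\section{Remaining problems}\label{s:open}
\begin{enumerate}
\item[i)] \emph{The three difficulties together.} For $d=3$, $m=0$, $V=0$ and no ultraviolet cutoff, Propositions \ref{p:wave} and \ref{p:exist} construct both sides of the formula in Theorem \ref{thm:main}. Only \eqref{eq:tail} is missing. Our proof of it treats $\phi(\lambda_x)$ as an operator and therefore needs the cutoff.
\item[ii)] \emph{Other potentials and low dimensions.} Periodic potentials with $d=3$ and $m=0$ are not covered; the limit of $V$ is used only in Proposition \ref{p:shell}. Unconfined nucleons in dimensions one and two are not covered either.
\item[iii)] \emph{Higher orders.} We obtain the leading order, with no rate. An expansion of the scattering amplitudes in $\h$, asked for in the introduction of \cite{AFO}, is not addressed here.
\end{enumerate}

\begin{thebibliography}{99}\footnotesize
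\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).
\bibitem{Am} Z. Ammari, Asymptotic completeness for a renormalized nonrelativistic Hamiltonian in quantum field theory: the Nelson model, \emph{Math. Phys. Anal. Geom.} 3 (2000).
\bibitem{AF14} Z. Ammari, M. Falconi, Wigner measures approach to the classical limit of the Nelson model: convergence of dynamics and ground state energy, \emph{J. Stat. Phys.} 157 (2014).
\bibitem{AF17} Z. Ammari, M. Falconi, Bohr's correspondence principle for the renormalized Nelson model, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{AFO} Z. Ammari, M. Falconi, M. Olivieri, Semiclassical analysis of quantum asymptotic fields in the Yukawa theory, arXiv:2111.03352.
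\bibitem{AN08} Z. Ammari, F. Nier, Mean field limit for bosons and infinite dimensional phase-space analysis, \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{AN15} Z. Ammari, F. Nier, Mean field propagation of infinite-dimensional Wigner measures with a singular two-body interaction potential, \emph{Ann. Sc. Norm. Super. Pisa} 14 (2015).
\bibitem{ACHZ} E. Arias-Castro, E. J. Cand\`es, H. Helgason, O. Zeitouni, Searching for a trail of evidence in a maze, \emph{Ann. Statist.} 36 (2008).
\bibitem{BP} N. Berger, Y. Peres, Detecting the trail of a random walker in a random scenery, arXiv:1210.0314.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians, \emph{Rev. Math. Phys.} 11 (1999).
\bibitem{FF} M. Falconi, L. Fratini, Abstract semiclassical analysis of the van Hove model, arXiv:2407.20603.
\bibitem{FLLM} M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, arXiv:2305.06722.
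\bibitem{FGS} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic electromagnetic fields in models of quantum-mechanical matter interacting with the quantized radiation field, \emph{Adv. Math.} 164 (2001).
\bibitem{GZ} M. Griesemer, H. Zenk, Asymptotic electromagnetic fields in non-relativistic QED: the problem of existence revisited, arXiv:0809.1531.
\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).
\bibitem{HK} R. H\o egh-Krohn, Asymptotic fields in some models of quantum field theory. I, \emph{J. Math. Phys.} 9 (1968).
\bibitem{Ne} E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, \emph{J. Math. Phys.} 5 (1964).
\end{thebibliography}
\end{document}
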